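\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dG}{d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
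\newcommand{\fy}{\mathfrak y}
\numberwithin{equation}{section}
\setlist[enumerate]{label=$(\arabic*)$}

\begin{document}

\title{On the nilpotency class of finite $d$-maximal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is $d$-maximal if it needs exactly $d$ generators and each of its proper subgroups needs fewer. We prove that the largest class of a $d$-maximal $2$-group is $\log_2d+O(1)$ and that the largest derived length is $\log_2\log_2d+O(1)$. We also show that the derived subgroup of a non-nilpotent $d$-maximal group has class at most $3$, which is best possible, unless it is a $3$-group, in which case the class is at most $7$. This answers the four questions of Lucchini, Sabatini and Stanojkovski on $d$-maximal groups, a question of Mann, and two questions of Klopsch on pro-$2$ groups.
\end{abstract}

\maketitle

\section{Introduction}

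Write $\dG(G)$ for the smallest size of a generating set of a finite group $G$, and fix a positive integer $d$.

\begin{definition}
A finite group $G$ is \emph{$d$-maximal} if $\dG(H)<\dG(G)=d$ for all $H<G$.
\end{definition}

For odd $p$, a $d$-maximal $p$-group has class at most $2$. This goes back to Laffey \cite{Laf73}, whose proof is modelled on an argument of Thompson \cite{Tho69}. For $p=2$, Kahn \cite{Kah97} described the power structure of these groups (see also \cite{AZG22}) and Minh \cite{Min96} found an example of class $3$. To our knowledge, no example of larger class has been found, and no bound on the class in terms of $d$ has been proved. Lucchini, Sabatini and Stanojkovski \cite[Question~1.2]{LSS24} asked whether the class can be arbitrarily large, and Mann \cite{Man99} asked whether the derived length is bounded. Both problems are listed as open by Eberhard and Sabatini \cite{ES25}, who construct $d$-maximal groups of class $2$ with large derived subgroup. Our first result determines both invariants up to an additive constant.

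\begin{theorem}\label{th:two}
For $d\geq2$, let $c(d)$ and $\ell(d)$ be the suprema of the class and of the derived length of the $d$-maximal $2$-groups. Then
\begin{align*}
\lfloor\log_2d\rfloor&\leq c(d)\leq\lceil\log_2d\rceil+9,\\
\lfloor\log_2\log_2d\rfloor&\leq\ell(d)\leq1+\log_2(\lceil\log_2d\rceil+9).
\end{align*}
\end{theorem}

The lower bounds come from explicit groups of triangular matrices. The upper bound settles Questions~1.6 and~1.1 of Klopsch \cite{Klo11}, who proved the analogue of (2) below for odd primes. Here a finitely generated pro-$2$ group is called $d$-maximal if its proper open subgroups need fewer topological generators than it does.

\begin{corollary}\label{cor:pro}
The following hold:
\begin{enumerate}
\item every $d$-maximal pro-$2$ group is finite;
\item the rank of a torsion-free compact $2$-adic Lie group equals its dimension.
\end{enumerate}
\end{corollary}

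The non-nilpotent $d$-maximal groups were described in \cite{LSS24} by means of the following notion.

\begin{definition}\label{def:pair}
Let $p$ and $q$ be primes with $q\mid p-1$, let $P$ be a finite $p$-group with $\dG(P)=d$, and let $\alpha$ be an automorphism of $P$ of order $q$. Then $(P,\alpha)$ is a \emph{maximal $(p,q)$-pair of rank $d$} if:
\begin{enumerate}[label=$(\alph*)$]
\item every subgroup of $P$ can be generated by $d$ elements;
\item $\alpha$ acts on $P/\Phi(P)$ as a scalar different from $1$;
\item no $\alpha$-invariant $H<P$ with $\dG(H)=d$ is such that $\alpha$ acts on $H/\Phi(H)$ as a scalar different from $1$.
\end{enumerate}
\end{definition}

By \cite[Thms.~1.3 and~1.5]{LSS24}, a non-nilpotent $d$-maximal group is a semidirect product $P\rtimes\gen{\beta}$, where $P$ is its derived subgroup and $\beta$ is a $q$-element inducing an automorphism $\alpha$ such that $(P,\alpha)$ is a maximal $(p,q)$-pair of rank $d-1$. It is shown in \cite[Thm.~1.9]{LSS24} that $P$ has class at most $2$ when $q>2$. For $q=2$, only ranks up to $3$ are settled there. Questions~1.6--1.8 of that paper ask whether $\log_p|P|$ and the class of $P$ are bounded in terms of the rank, and whether the class can be arbitrarily large. The next theorem answers all three.

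\begin{theorem}\label{th:pairs}
Let $(P,\alpha)$ be a maximal $(p,q)$-pair of rank $d$.
\begin{enumerate}
\item If $p>3$, then $P$ has class at most $3$ and $|P|\leq p^{2d}$.
\item If $p=3$, then $P$ has class at most $7$ and $|P|\leq3^{4d}$.
\end{enumerate}
\end{theorem}

For every $p>3$, both bounds in (1) are attained whenever $4$ divides $d$; see Remark~\ref{rmk:sharp}. Together with Laffey's theorem, Theorem~\ref{th:pairs} shows that a $d$-maximal group which is not a $2$-group has derived length at most $4$. We do not claim that (2) is sharp, and we have not been able to decide the following.

\begin{question}
Is there a maximal $(3,2)$-pair $(P,\alpha)$ with $P$ of class $4$?
\end{question}

Theorem~\ref{th:two} is proved in Sections~\ref{sec:examples} and~\ref{sec:upper}. The upper bound combines a dimension count with the rationality of Frobenius-stable subspaces, an idea borrowed from Serre's theorem on ideals stable under the Steenrod operations \cite{Ser65}. The quadratic map $X\mapsto X^2+X$ on which it rests was studied by Pakianathan and Yal\c{c}\i n \cite{PY07}. Theorem~\ref{th:pairs} is proved in Sections~\ref{sec:pairs} and~\ref{sec:three}, where Thompson's centralizer argument is applied in degree $4$.

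\medskip
\noindent\textbf{Notation.} For a finite $p$-group that is clear from the context, we write
\begin{itemize}
\item $(\gamma_i)_{i\geq1}$ for its lower central series;
\item $L_i=\gamma_i/\gamma_{i+1}$ for the components of the associated graded Lie ring;
\item $V=L_1$ and $W=L_2$.
\end{itemize}
Moreover, $\Phi(H)$ is the Frattini subgroup of $H$ and $\mho_1(H)=\gen{h^p\mid h\in H}$. The dual of a vector space $X$ is $X^*$, and $\ad(x)y=[x,y]$. Results from \cite{AZG22,Klo11,LSS24} are numbered as in the arXiv versions.

\section{Maximal $2$-groups of large class}\label{sec:examples}

In this section we establish the lower bounds of Theorem~\ref{th:two}. Throughout it, $T$ is an elementary abelian group of order $2^\tau$, with $\tau\geq1$.

\subsection{A module}

Let $R$ be the integral group ring of $\mathrm{Hom}(T,\{\pm1\})$, with basis $(e_\chi)$. The group $T$ acts on $R$ by ring automorphisms via $e_\chi^t=\chi(t)e_\chi$. Put
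\[
s_t=\sum_\chi\chi(t)e_\chi,\qquad I=\sum_{t\in T}\Z s_t,\qquad A=R/2I.
\]
Since $e_\chi s_t=\chi(t)s_t$ and $s_t^{t'}=s_{tt'}$, the subgroup $I$ is a $T$-invariant ideal. The $s_t$ are linearly independent and $2^\tau e_\chi=\sum_t\chi(t)s_t$. Hence each $e_\chi$ has additive order $2^{\tau+j}$ modulo $2^jI$, for all $j\geq0$.

\begin{lemma}\label{lem:module}
Let $X$ be a $T$-invariant subgroup of $A$ such that $X/(2X+[X,T])$ has dimension $2^\tau$ over $\F_2$. Then $X=A$.
\end{lemma}

\begin{proof}
The preimage $Y$ of $X$ in $R$ is free abelian of rank $2^\tau$, so the hypothesis says that $2I+[Y,T]\subseteq2Y$. Therefore $Y$ contains $s_1$ and is stable under the operators $(1\pm t)/2$, for $t\in T$. The operator $\prod_t(1+\chi(t)t)/2$ sends $s_1$ to $e_\chi$, and so $Y=R$.
\end{proof}

\subsection{The groups}

For $n\geq2$, let $K$ be the group of upper unitriangular $n\times n$ matrices over $R/4I$ whose entries above the diagonal lie in $2R/4I$. Let $T$ act on $K$ entrywise and define $G(\tau,n)=K\rtimes T$.

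\begin{proposition}\label{prop:examples}
The $2$-group $G=G(\tau,n)$ is $d$-maximal for $d=\tau+2^\tau\binom n2$.
\end{proposition}

\begin{proof}
Put $N=\binom n2$. Reducing the entries modulo $4R$ gives a $T$-invariant epimorphism $K\to(2R/4R)^N$, so $\dG(G)\geq d$.

Order the positions $(i,j)$ with $i<j$ so that $j-i$ is non-decreasing, and let $K_l$ consist of the matrices in $K$ that vanish in the first $l$ positions. Then $K=K_0>\dots>K_N=1$ is a $T$-invariant central series of $K$, and each factor is isomorphic to $2R/4I\cong A$ as a $T$-module. Let $H\leq G$, let $T_0$ be its image in $T$, and let $X_l\leq A$ be the image of $H\cap K_{l-1}$ in $K_{l-1}/K_l$. Then
\[
\dG(H)\leq\dim T_0+\sum_{l=1}^N\dim X_l/(2X_l+[X_l,T_0]).
\]
Each term of the sum is at most $2^\tau$, so $\dG(H)\leq d$. If equality holds, then $T_0=T$ and, by Lemma~\ref{lem:module}, $X_l=A$ for every $l$. Thus $H=G$.
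\end{proof}

\begin{proposition}\label{prop:length}
The following hold:
\begin{enumerate}
\item the group $G(\tau,2)$ has class $\tau+1$;
\item for $k\geq1$, the group $G(2^k-1,2^k+1)$ has derived length at least $k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group is $A\rtimes T$, where $[A,T]\subseteq2A$ and $2^{\tau+1}A=0$. So the class is at most $\tau+1$. If $\chi(t)=-1$, then commuting $e_\chi$ with $t$ exactly $\tau$ times gives $(-2)^\tau e_\chi\neq0$.

(2) Write $E_{ij}$ for the matrix units. As $[1+aE_{ij},1+bE_{jl}]=1+abE_{il}$ for $i<j<l$, induction shows that the $m$-th derived subgroup of $K$ contains all the matrices $1+2^{2^m}E_{i,i+2^m}$. The ring $R/4I$ has characteristic $2^{\tau+2}=2^{2^k+1}$, so the $k$-th derived subgroup is non-trivial.
\end{proof}

For instance, $G(3,2)$ is $11$-maximal of class $4$.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{th:two}]
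If $G$ is $d$-maximal, then $G\times C_2$ is $(d+1)$-maximal, so $c(d)$ and $\ell(d)$ are non-decreasing. The group in Proposition~\ref{prop:length}(1) needs $\tau+2^\tau\leq2^{\tau+1}$ generators, whence $c(2^{\tau+1})\geq\tau+1$. The group in (2) needs at most $2^{2^k+2k-1}\leq2^{2^{k+1}}$ generators, whence $\ell(2^{2^{k+1}})\geq k+1$. The small values of $d$ not covered by these estimates are trivial.
\end{proof}

\section{The class of a maximal $2$-group}\label{sec:upper}

We turn to the upper bounds of Theorem~\ref{th:two}. Until the end of Section~\ref{sub:count}, let $G$ be a $d$-maximal $2$-group of class $c$, and put
\[
h=\lceil\log_2d\rceil,\qquad r=c-6.
\]
Aiming at a contradiction, we assume that $c\geq h+10$, that is, $r\geq h+4$. We will use the following theorem of Kahn \cite{Kah97}; see also \cite[Lem.~2.1, Cor.~1.7]{AZG22}.

\begin{theorem}\label{th:kahn}
One has $\gamma_2=\Phi(G)$ and $\gamma_{i+1}=\mho_1(\gamma_i)$ for all $i\geq1$.
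\end{theorem}

\subsection{The coadjoint action}

By Theorem~\ref{th:kahn}, each $L_i$ is an $\F_2$-space. Squaring induces a quadratic map $\kappa:V\to W$ whose values span $W$ and, for $i\geq2$, a surjective linear map $\pi:L_i\to L_{i+1}$. The group identity $[a^2,b]=[a,b][a,b,a][a,b]$ gives
\begin{equation}\label{eq:mixed}
[\pi w,v]=\pi[w,v],\qquad[\kappa(x),v]=\pi[x,v]+[x,[x,v]]
\end{equation}
for $x\in V$ and homogeneous $v,w$, with $w$ of degree at least $2$.

\begin{lemma}\label{lem:singular}
Let $U\leq V$ and $W'<W$ be subspaces with $\kappa(U)\subseteq W'$. Then $\codim U>\codim W'$.
\end{lemma}

\begin{proof}
As $\kappa(V)$ spans $W$, the preimage $H$ of $U$ in $G$ is a proper subgroup. The squares of its elements lie in the preimage of $W'$ in $\gamma_2$. Therefore $d>\dG(H)\geq\dim U+\codim W'$.
\end{proof}

Let $S=V^*\oplus W^*$. Since $\dim W=\dG(\gamma_2)<d$, we have $\dim S<2d$. For $j\geq2$, let $S_j$ consist of those $f\in S$ whose $W^*$-component factors through $\pi^{j-2}:W\to L_j$. This component extends uniquely to a functional on $L_2\oplus\dots\oplus L_j$ that is compatible with $\pi$, and we denote the extension again by $f$.

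For $i\in\{1,2\}$ and $u\in L_i$, define $\rho(u)\in\End(S)$, acting on the right, as follows. If $f\in S_{i+2}$, then $f\rho(u)$ is the functional $v\mapsto f([u,v])$ on $V\oplus W$. On a fixed complement of $S_{i+2}$, the operator $\rho(u)$ is zero. We obtain a linear map $\rho:V\oplus W\to\End(S)$.

\begin{lemma}\label{lem:relations}
Let $i,i'\in\{1,2\}$, let $u\in L_i$ and $u'\in L_{i'}$, and let $x\in V$. Then:
\begin{enumerate}
\item $S_{j+i}\,\rho(u)\subseteq S_j$ for $j\geq2$;
\item $\rho(x)^2+\rho(x)=\rho(\kappa(x))$ on $S_4$;
\item there exists $w\in W$ such that $[\rho(u),\rho(u')]=\rho(w)$ on $S_{i+i'+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in S_{j+i}$. By \eqref{eq:mixed}, the functional $v\mapsto f([u,v])$ on $L_2\oplus\dots\oplus L_j$ is compatible with $\pi$. This proves (1). It also shows that $f\rho(u)\rho(u')$ is $v\mapsto f([u,[u',v]])$ whenever $f\in S_{i+i'+2}$. Now (2) follows from \eqref{eq:mixed}, and (3) follows from the Jacobi identity, on choosing $w$ with $\pi^{i+i'-2}w=[u,u']$.
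\end{proof}

Fix a non-zero $\lambda\in S_c\cap W^*$. Since $[W,V]=L_3$, we have $\lambda\rho(W)\neq0$. Put
\[
E_{-1}=0,\qquad E_0=\gen{\lambda},\qquad E_{k+1}=E_k+E_k\,\rho(V)\quad(k\geq0).
\]
For $k\leq r+2$, Lemma~\ref{lem:relations} gives $E_k\subseteq S_{c-k}$ and, as $\kappa(V)$ spans $W$, also $E_k\,\rho(W)\subseteq E_{k+2}$.

The dimension count below needs more operators than $\rho(V)$ provides. Let $\fn$ be the space of all $\nu\in\End(S)$ such that
\begin{enumerate}[label=(\roman*)]
\item $E_2\nu=0$, and $E_k\nu\subseteq E_{k-1}$ for $0\leq k\leq r+2$;
\item for each $u\in V\oplus W$ there exists $w\in W$ with $[\nu,\rho(u)]=\rho(w)$ on $E_r$.
\end{enumerate}
Set $\fg=\rho(V)+\fn$. Every element of $\fg$ satisfies (ii), because $E_r\subseteq S_6$, and maps $E_k$ into $E_{k+1}$ for $k\leq r+2$.

\begin{lemma}\label{lem:n}
The following hold:
\begin{enumerate}
\item if $w\in W$ and $E_2\,\rho(w)=0$, then $\rho(w)\in\fn$;
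\item if $\eta\in\fg$, then $\eta^2+\eta$ agrees on $E_r$ with an element of $\rho(W)+\fn$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Condition (ii) holds by Lemma~\ref{lem:relations}(3). For $-1\leq j\leq2$, put $W_j=\{w\in W\mid E_j\,\rho(w)=0\}$. We show by induction on $k\leq r+2$ that $E_k\,\rho(W_j)\subseteq E_{k+1-j}$; the case $j=2$ is then (i). The claim is known for $j=-1$ and trivial for $k\leq j$. Otherwise, let $w\in W_j$ and $x\in V$, and choose $w'\in W$ with $[\rho(x),\rho(w)]=\rho(w')$ on $S_5$. Then $w'\in W_{j-1}$. For $f\in E_{k-1}\subseteq S_5$, induction gives
\[
f\rho(x)\rho(w)=f\rho(w)\rho(x)+f\rho(w')\in E_{k+1-j}.
\]

(2) Let $\nu\in\fn$. As $\nu$ leaves $E_r$ invariant and $[\nu^2,\rho(u)]=[\nu,[\nu,\rho(u)]]$, two applications of (ii) show that $\nu^2\in\fn$. For $\eta=\rho(x)+\nu$ we have, on $E_r$,
\[
\eta^2+\eta=\rho(\kappa(x))+[\rho(x),\nu]+\nu^2+\nu,
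\]
and the claim follows from (ii).
\end{proof}

\subsection{Toral operators}

We use a bar for extension of scalars to an algebraic closure of $\F_2$, and we let $\varphi$ be the Frobenius map, which squares coordinates with respect to $\F_2$-bases. Recall that the $\varphi$-stable subspaces are exactly those defined over $\F_2$. Put
\[
\mathcal Z=\{\eta\in\ov\fg\mid\eta^2=\varphi(\eta)\text{ on }\ov{E_r}\}.
\]
This set is $\varphi$-stable and is defined by homogeneous quadratic equations. The logarithm in Theorem~\ref{th:two} comes from the next lemma.

\begin{lemma}\label{lem:binary}
For $\eta\in\mathcal Z$, the span of $\{\lambda\eta^i\mid i\geq0\}$ equals $\ov{M(\eta)}$ for a subspace $M(\eta)$ of $E_h$.
\end{lemma}

\begin{proof}
Each $\varphi^j(\eta)$ lies in $\mathcal Z$ and maps $\ov{E_k}$ into $\ov{E_{k+1}}$ for $k\leq r+2$. Induction on $j$ therefore gives $\eta^{2^j}=\varphi^j(\eta)$ on $\ov{E_{r+1-j}}$, for $0\leq j\leq r+1$.

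As $\dim S<2d$, the span is generated by the $\lambda\eta^i$ with $i\leq2^{h+1}-2$. Write such an $i$ as $2^{j_1}+\dots+2^{j_m}$ with $h\geq j_1>\dots>j_m$, and note that $m\leq h$ and $l-1\leq h-j_l$ for all $l$. Then
\[
\lambda\eta^i=\lambda\,\varphi^{j_1}(\eta)\cdots\varphi^{j_m}(\eta)\in\ov{E_h}.
\]
In particular $\varphi(\eta)=\eta^2$ on the span. So the span contains every $\varphi(\lambda\eta^i)=\lambda\varphi(\eta)^i$, and it is $\varphi$-stable.
\end{proof}

Choose $\xi\in\mathcal Z$ for which $M=M(\xi)$ has the largest possible dimension. Let $M^+$ be the span of the subspaces $M$, $M\rho(u)$ and $M\rho(u)\rho(u')$, for $u,u'\in V\oplus W$. Then
\begin{equation}\label{eq:Mplus}
E_2\subseteq M^+\subseteq E_{h+4}\subseteq E_r.
\end{equation}
For $\eta\in\ov\fg$, let $\ft(\eta)$ be the subspace of $\fg$ such that $\ov{\ft(\eta)}$ is spanned by the $\varphi^j(\eta)$ with $j\geq0$.

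\begin{lemma}\label{lem:idem}
Suppose that $\eta\in\mathcal Z$ leaves $\ov M$ invariant. Then every element of $\ft(\eta)$ leaves $M^+$ invariant and is idempotent on it.
\end{lemma}

\begin{proof}
By (ii), we can move $\eta$ to the left of $\rho(u)$ and $\rho(u')$ at the cost of terms from $\ov{\rho(W)}$. So $\eta$ leaves $\ov{M^+}$ invariant, and so does each $\varphi^j(\eta)$. By \eqref{eq:Mplus}, we have $\varphi^j(\eta)=\eta^{2^j}$ on $\ov{M^+}$. These operators commute there, so each of their linear combinations $y$ satisfies $y^2=\varphi(y)$ on $\ov{M^+}$. Finally, $\varphi(y)=y$ if $y\in\ft(\eta)$.
\end{proof}

\subsection{A dimension count}\label{sub:count}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{th:two}]
Define
\begin{align*}
W'&=\{w\in W\mid M^+\rho(w)=0\},&\fm&=\{\nu\in\fn\mid M^+\nu=0\},\\
\fk&=\{\nu\in\fm\mid E_r\nu=0\},&\fh&=\rho(V)+\ft(\xi)+\fm,
\end{align*}
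and put $s=\codim W'$. We have $s\geq1$ because $\lambda\rho(W)\neq0$. Moreover, $\rho(W')\subseteq\fm$ by \eqref{eq:Mplus} and Lemma~\ref{lem:n}(1).

We first claim that, for $\eta\in\fh$, the operator $\eta^2+\eta$ agrees on $E_r$ with an element of $\rho(W)+\fm$. By Lemma~\ref{lem:relations}(2) and (ii), it suffices to treat $\eta\in\ft(\xi)+\fm$. In this case $\eta^2+\eta$ kills $M^+$, by Lemma~\ref{lem:idem}. By Lemma~\ref{lem:n}(2), it agrees on $E_r$ with some $\rho(w)+\nu$, where $w\in W$ and $\nu\in\fn$. This last operator thus kills $M^+\supseteq E_2$. Since $E_2\nu=0$, we get $E_2\,\rho(w)=0$, so $\rho(w)\in\fn$ and $\rho(w)+\nu\in\fm$. The claim follows.

The restrictions to $E_r$ of the elements of $\rho(W)+\fm$ form a space of dimension at most $s+\dim\fm-\dim\fk$. By the claim and polarization, the quadratic map $\eta\mapsto(\eta^2+\varphi(\eta))|_{\ov{E_r}}$ on $\ov\fh$ takes its values in the scalar extension of this space. Let $X$ be an irreducible component of $\mathcal Z\cap\ov\fh$ containing $\xi$. Then $X$ is a cone and, by Krull's height theorem,
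\begin{equation}\label{eq:krull}
\dim X\geq\dim\fh-s-\dim\fm+\dim\fk.
\end{equation}

There are only finitely many subspaces $M(\eta)$, and leaving a given subspace invariant is a closed condition. As $X$ is irreducible, there is therefore $\eta_0\in X$ such that all elements of $X$ leave $\ov{M(\eta_0)}$ invariant. Since $\xi\in X$, we get $M\subseteq M(\eta_0)$, and equality holds by the choice of $\xi$. Similarly, there are finitely many subspaces $\ft(\eta)$, so $X\subseteq\ov{\ft(\eta_1)}$ for some $\eta_1\in X$. Put $\fy=\ft(\eta_1)+\fm\subseteq\fh$. By Lemma~\ref{lem:idem}, every element of $\fy$ leaves $M^+$ invariant and is idempotent on it.

If $\nu\in X\cap\ov\fm$, then $\nu$ acts nilpotently on $\ov{E_r}$, and $\varphi^j(\nu)=\nu^{2^j}$ on this space for all $j$. Hence $\nu\in\ov\fk$. Intersecting the cones $X$ and $\ov\fm$ inside $\ov\fy$, we obtain
\[
\dim\fk\geq\dim X+\dim\fm-\dim\fy.
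\]
Together with \eqref{eq:krull}, this shows that $\fy$ has codimension at most $s$ in $\fh$. So $U=\{x\in V\mid\rho(x)\in\fy\}$ has codimension at most $s$ in $V$. For $x\in U$, the operator $\rho(\kappa(x))$ agrees on $M^+$ with $\rho(x)^2+\rho(x)$, which is zero there. Thus $\kappa(U)\subseteq W'$, contradicting Lemma~\ref{lem:singular}.

We conclude that $c\leq h+9$. The bound on $\ell(d)$ follows, because a group of class $c$ has derived length at most $1+\log_2c$.
\end{proof}

\subsection{Pro-$2$ groups}

By Theorems~\ref{th:two} and~\ref{th:kahn}, the order and the exponent of a finite $d$-maximal $2$-group are bounded in terms of $d$. Given this, the proof of (2) below follows \cite[Sec.~2]{Klo11}.

\begin{proof}[Proof of Corollary~\ref{cor:pro}]
(1) The quotients of the group by the open normal subgroups contained in its Frattini subgroup are $d$-maximal, so they have bounded order.

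(2) Such a group $G$ is pro-$2$ and has a uniform open normal subgroup $U$, whose rank is $\dim G$ (see \cite{DDMS}). It suffices to show that every closed subgroup $H$ satisfies $d:=\dG(H)\leq\dim G$. Let $e$ be a common multiple of the exponents of the finite $d$-maximal $2$-groups. The compact set $\{g^e\mid g\in G\setminus U\}$ does not contain $1$. So there is an open normal subgroup $N\leq U$ of $G$ that is disjoint from this set and satisfies $\dG(HN/N)=d$. A subgroup $D$ of $HN/N$ that is minimal subject to $\dG(D)\geq d$ is $d$-maximal. Its exponent divides $e$, whence $D\leq U/N$ and $d\leq\dim G$.
\end{proof}

\section{General results on maximal pairs}\label{sec:pairs}

Let $(P,\alpha)$ be a maximal $(p,q)$-pair of rank $d$. By \cite[Lem.~3.1]{LSS24}, we have $\gamma_2=\Phi(P)$, each $L_i$ is an $\F_p$-space, and $\alpha$ acts on $L_i$ as the $i$-th power of the scalar by which it acts on $V$. If $q>2$, then $P$ has class at most $2$ by \cite[Thm.~1.9]{LSS24}, and Theorem~\ref{th:pairs} follows from $(a)$. From now on we therefore assume that $q=2$, so that $\alpha$ acts on $L_i$ as $(-1)^i$. We put $\varepsilon=1$ if $p=3$ and $\varepsilon=0$ otherwise.

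\subsection{Powers and generators}

\begin{lemma}\label{lem:power}
Raising to the $p$-th power induces maps $\pi:L_i\to L_{i+2}$, which are linear for $i\geq2$. For $x\in V$ and homogeneous $v,w$, with $w$ of degree at least $2$, one has
\begin{equation}\label{eq:power}
[\pi w,v]=\pi[w,v],\qquad[\pi x,v]=\pi[x,v]+\varepsilon\ad(x)^3v.
\end{equation}
\end{lemma}

\begin{proof}
By the Hall--Petrescu formula, $(gh)^p\equiv g^ph^p$ modulo $\mho_1(\gamma_2(H))\gamma_p(H)$, where $H=\gen{g,h}$. So the $p$-th power map induces $\alpha$-equivariant homomorphisms $L_i\to L_{i+1}$. These vanish, because $\alpha$ acts with opposite signs. Thus $\mho_1(\gamma_i)\subseteq\gamma_{i+2}$, and the same formula now shows that $\pi$ is well defined, and linear for $i\geq2$.

Let $g\in\gamma_i$ and $h\in\gamma_j$, and put $k=[g,h]$. Modulo $\gamma_{i+j+3}$, the conjugates of $k$ under $\gen g$ commute with each other, so
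\[
[g^p,h]\equiv\prod_{l=1}^p[k,\underbrace{g,\dots,g}_{l-1}]^{\binom pl}\equiv k^p\,[k,\underbrace{g,\dots,g}_{p-1}].
\]
The last factor lies in $\gamma_{i+j+3}$ unless $p=3$ and $i=1$. This gives \eqref{eq:power}.
\end{proof}

For subspaces $U\leq V$ and $W'\leq W$ with $[U,U]\subseteq W'$, define
\[
\Delta(U,W')=\dim U+\dim W'/[U,U]+\dim L_3/([U,W']+\gen{\pi U}).
\]
Properties $(a)$ and $(c)$ will be used through the following lemma.

\begin{lemma}\label{lem:Delta}
One has $\Delta(U,W')\leq d$. If $U\neq V$, then $\Delta(U,[U,U])<d$.
\end{lemma}

\begin{proof}
The group $P/\gamma_3$ has exponent $p$ and class at most $2$. Under the Baer correspondence it becomes a Lie algebra, which the eigenspaces of $\alpha$ identify with $V\oplus W$. Let $H$ be the preimage in $P$ of the subalgebra $U\oplus W'$, and let $N$ be the preimage in $\gamma_3$ of $[U,W']+\gen{\pi U}$. Both are $\alpha$-invariant.

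The group $H/N$ has exponent dividing $p$, and $(H\cap\gamma_2)/N$ is central in it. Its commutator map thus factors through a bilinear map on $U\times U$, and so $\alpha$ centralizes its derived subgroup. This derived subgroup consequently meets $\gamma_3/N$ trivially and is isomorphic to $[U,U]$. Hence $\dG(H/N)=\Delta(U,W')$, and $(a)$ gives the first assertion.

If $\Delta(U,[U,U])=d$, then $H/\Phi(H)$ is the Frattini quotient of $H/N$, which is an extension of $U$ by a quotient of $L_3$. So $\alpha$ inverts $H/\Phi(H)$, and $(c)$ forces $H=P$.
\end{proof}

\subsection{Centralizers in degree $4$}

Given a non-zero $\mu\in L_4^*$, put
\[
C_\mu=\{x\in V\mid\mu[x,L_3]=0\},\qquad Z_\mu=\{z\in L_3\mid\mu[V,z]=0\}.
\]
The spaces $V/C_\mu$ and $L_3/Z_\mu$ are dual to each other, and they are non-zero because $L_4=[V,L_3]$.

\begin{lemma}\label{lem:C}
For $x,x'\in C_\mu$, $y\in V$ and $w\in W$, the following hold:
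\begin{enumerate}
\item $\mu[w,[x,x']]=0$;
\item $\mu[y,[x,w]]=\mu[[y,x],w]$;
\item $\mu[\pi x,y]=\mu(\pi[x,y])=\varepsilon\,\mu(\ad(y)^3x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the Jacobi identity. For (3), apply \eqref{eq:power} to $[\pi x,y]$ and to $[\pi y,x]$, and note that $\mu(\ad(x)^3y)=\mu[\pi y,x]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pairs}(1)]
Suppose that there is a non-zero $\mu\in L_4^*$, and put $C=C_\mu$. Parts (1) and (2) of Lemma~\ref{lem:C} give $[C,[C,C]]\subseteq Z_\mu$. Since $\varepsilon=0$, part (3) gives $\pi C\subseteq Z_\mu$. Therefore
\[
\Delta(C,[C,C])\geq\dim C+\dim L_3/Z_\mu=d,
\]
contradicting Lemma~\ref{lem:Delta}. So $\gamma_4=1$. Then $\gamma_2$ is elementary abelian by Lemma~\ref{lem:power}, and $(a)$ yields $|P|\leq p^{2d}$.
\end{proof}

\begin{remark}\label{rmk:sharp}
Pairs of class $3$ already appear in \cite[Sec.~6]{LSS24}. For $p>3$, we construct one of rank $4$ and order $p^8$. Its direct powers are maximal pairs by \cite[Lem.~2.9]{LSS24}.

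Let $k=\F_{p^2}$ and consider the graded $k$-Lie algebra with components $V=kx\oplus ky$, $W=kw$ and $L_3=kz$, where $[x,y]=w$, $[x,w]=z$ and $[y,w]=0$. Choose an $\F_p$-linear map $\pi:V\to L_3$ whose kernel is a complement of $ky$ but not a $k$-line. Let $B$ be the abelian extension of $V$ by $L_3$ in which multiplication by $p$ induces $\pi$. With the induced bracket, $B\oplus W$ is a Lie ring of class $3$, and $(-1,1)$ is an automorphism of it. Let $(P,\alpha)$ be the pair given by the Lazard correspondence.

If a subgroup $H$ has graded components $U\leq V$ and $W'\leq W$, then $\dG(H)\leq\Delta(U,W')$. If moreover $\alpha$ inverts $H/\Phi(H)$, then $W'=[U,U]$. For $U\subseteq ky$ we have $\Delta(U,W')=2+\dim W'$. For $U\not\subseteq ky$ we have $\dim[U,W']\geq\dim W'$, so $\Delta(U,W')\leq\dim U+2-\dim[U,U]$. The right-hand side is $3$, unless $U=V$ or $U$ is a $k$-line, in which cases it is $4$. Finally, for a $k$-line $U$ we have $\pi U\neq0$, and so $\Delta(U,0)\leq3$. Thus $(a)$, $(b)$ and $(c)$ hold.
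\end{remark}

\section{Maximal $(3,2)$-pairs}\label{sec:three}

In this section we keep the notation of Section~\ref{sec:pairs} and assume that $p=3$. The cubes of the elements of $C_\mu$ now behave in the opposite way to the case $p>3$.

\subsection{Cubes}

By Lemma~\ref{lem:Delta}, every subspace $U$ of $V$ satisfies
\begin{equation}\label{eq:tight}
\dim U+\dim W/[U,U]\leq d.
\end{equation}
We call $U$ \emph{tight} if equality holds. For example, $V$ is tight. The next lemma is Thompson's argument \cite{Tho69} in our setting.

\begin{lemma}\label{lem:thompson}
For every $\lambda\in L_3^*$ there exists a tight subspace $U$ with $\lambda[U,W]=0$ and $[U,[U,U]]=0$.
\end{lemma}

\begin{proof}
Let $U$ be tight and let $\theta\in L_3^*$. Let $U'$ be the left kernel of the pairing $(u,w)\mapsto\theta[u,w]$ on $U\times[U,U]$. By the Jacobi identity, the right kernel contains $[U',U']$. Hence $\dim[U,U]/[U',U']\geq\dim U/U'$, and $U'$ is tight. Apply this first with $U=V$ and $\theta=\lambda$, and then repeatedly, for as long as $[U,[U,U]]\neq0$.
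\end{proof}

\begin{proposition}\label{prop:span}
For every non-zero $\mu\in L_4^*$, the set $\pi C_\mu$ spans $L_3$.
\end{proposition}

\begin{proof}
Suppose that a non-zero $\lambda\in L_3^*$ vanishes on $\pi C_\mu$, and let $U$ be as in Lemma~\ref{lem:thompson}. Put
\[
U_0=U\cap C_\mu,\qquad N=[U,U_0],\qquad W_0=\{w\in W\mid\mu[N,w]=0\}.
\]
By Lemma~\ref{lem:C}(1), the subspace $[U_0,U_0]$ of $N$ lies in the radical of the form $\mu[\,\cdot\,,\cdot\,]$ on $W$. So $[U_0,U_0]\subseteq W_0$ and
\begin{equation}\label{eq:chain}
\dim W_0/[U_0,U_0]\geq\dim W/N\geq\dim W/[U,U].
\end{equation}
Since $[U,[U,U]]=0$, Lemma~\ref{lem:C}(3) gives $\mu[\pi U_0,U]=0$ and $\mu(\pi N)=0$. Together with Lemma~\ref{lem:C}(2), this shows that the functionals $\mu[u,\cdot\,]$, for $u\in U$, vanish on $Y=[U_0,W_0]+\gen{\pi U_0}$. They form a space of dimension $\dim U/U_0$, so
\[
\Delta(U_0,W_0)\geq\dim U_0+\dim W/[U,U]+\dim U/U_0=d.
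\]
By Lemma~\ref{lem:Delta}, all these inequalities, including \eqref{eq:chain}, are equalities. Thus $N=[U,U]$, and every functional vanishing on $Y$ has the form $\mu[u,\cdot\,]$ with $u\in U$. In particular, $\lambda=\mu[u_0,\cdot\,]$ for some $u_0\in U$. For $u\in U$, we now obtain from \eqref{eq:power} that
\[
\lambda(\pi u)=-\mu(\pi[u,u_0])-\mu(\ad(u)^3u_0)=0.
\]
So $\lambda$ vanishes on $[U,W]+\gen{\pi U}$. As $U$ is tight, $\Delta(U,W)>d$, a contradiction.
\end{proof}

The determinant computation in the next proof is a case of Wiebe's lemma \cite{Wie69}.

\begin{lemma}\label{lem:regular}
For every non-zero $\mu\in L_4^*$ there exists $y\in V$ such that $\ad(y)^2C_\mu+Z_\mu=L_3$.
\end{lemma}

\begin{proof}
Let $n=\codim C_\mu$. By Proposition~\ref{prop:span}, there are $x_1,\dots,x_n\in C_\mu$ and $y_1,\dots,y_n\in V$ with $\mu[\pi x_i,y_j]=\delta_{ij}$. For $y=\sum_jt_jy_j$, put $Q_{ij}(t)=\mu[y_j,\ad(y)^2x_i]$; this is a quadratic form in $t=(t_1,\dots,t_n)$. It suffices to find $t\in\F_3^n$ with $\det Q(t)\neq0$.

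By Lemma~\ref{lem:C}(3), we have $\sum_jQ_{ij}(t)t_j=t_i$ for all $t\in\F_3^n$. A cubic form vanishing on $\F_3^n$ is zero, so $\sum_jQ_{ij}t_j=t_i^3$ in $\F_3[t]$. Consider the Koszul complex of $t_1,\dots,t_n$, with generators $e_j\mapsto t_j$. The elements $\sum_jQ_{ij}e_j$ and $t_i^2e_i$ have the same boundary $t_i^3$, so they differ by a boundary. Modulo $J=(t_1^3,\dots,t_n^3)$ they are cycles. Hence their exterior products over $i=1,\dots,n$ differ, modulo $J$, by a boundary in the top degree, that is, by zero. Therefore
\[
\det Q\equiv t_1^2\cdots t_n^2\pmod J.
\]
The polynomial $\det Q$ is homogeneous of degree $2n$, and $t_1^2\cdots t_n^2$ is the only monomial of this degree whose sum over $\F_3^n$ is non-zero. Consequently $\sum_{t\in\F_3^n}\det Q(t)=(-1)^n\neq0$.
\end{proof}

\begin{proposition}\label{prop:nonabelian}
For every non-zero $\mu\in L_4^*$ there exist $a\in V$ and $x,x'\in C_\mu$ with $\mu[[a,x],[a,x']]\neq0$.
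\end{proposition}

\begin{proof}
Suppose not, and write $C=C_\mu$, $Z=Z_\mu$ and $n=\codim C$. For $x,x'\in C$, the Leibniz rule gives
\[
\mu[a,[a,[x,x']]]=2\mu[[a,x],[a,x']]=0.
\]
The bilinear form $(a,b)\mapsto\mu[a,[b,[x,x']]]$ is symmetric by Lemma~\ref{lem:C}(1), so it is zero. Also $\mu(\pi[x,x'])=0$ by Lemma~\ref{lem:C}(3). Thus $[C,C]$ is contained in
\[
W_0=\{w\in W\mid[V,w]\subseteq Z\text{ and }\mu(\pi w)=0\},
\]
and \eqref{eq:tight} yields $\dim W/W_0\leq n$.

Take $y$ as in Lemma~\ref{lem:regular}. The maps $C\to W/W_0\to L_3/Z$ induced by $\ad(y)$ have surjective composite, and $\dim L_3/Z=n$. So the second map is bijective and the first is surjective. It follows that $U=\{u\in V\mid[y,u]\in W_0\}$ has codimension $n$ and that $U+C=V$.

For $u,u'\in U$, the Jacobi identity gives $[y,[u,u']]\in[V,W_0]\subseteq Z$, whence $[u,u']\in W_0$. Therefore $[U,[U,U]]\subseteq Z$ and, by \eqref{eq:power}, $\mu[\pi U,U]=0$. Since $\mu[\pi U,C]=0$ as well, we have $\pi U\subseteq Z$. So $\Delta(U,[U,U])\geq(d-n)+n=d$, contradicting Lemma~\ref{lem:Delta}.
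\end{proof}

\subsection{The bound on the class}

\begin{lemma}\label{lem:L3}
One has $\pi L_i=L_{i+2}$ for $i\geq2$, and $[L_3,L_3]=[L_3,L_5]=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:span} and Lemma~\ref{lem:C}(3), no non-zero $\mu\in L_4^*$ vanishes on $\pi W$. So $\pi L_2=L_4$, and the first assertion follows from \eqref{eq:power} by induction.

Let $\nu\in L_6^*$ be non-zero. Then $\mu=\nu\circ\pi\in L_4^*$ is non-zero, and $\nu[x,L_5]=\mu[x,L_3]=0$ for $x\in C_\mu$. Hence, for $z\in L_3$,
\[
\nu[\pi x,z]=\mu[x,z]+\nu(\ad(x)^3z)=0.
\]
Proposition~\ref{prop:span} now gives $\nu[L_3,L_3]=0$. As $\nu$ was arbitrary, $[L_3,L_3]=0$, and then $[L_3,L_5]=\pi[L_3,L_3]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pairs}(2)]
Suppose that there is a non-zero $\nu\in L_8^*$. By Lemma~\ref{lem:L3}, the functional $\mu=\nu\circ\pi^2\in L_4^*$ is non-zero. Let $a\in V$ and $x,x'\in C_\mu$, and put $D=\ad(a)$, $z=\pi x$ and $z'=\pi x'$.

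We have $\nu[x,L_7]=\mu[x,L_3]=0$ and $[L_3,[x,L_4]]\subseteq[L_3,L_5]=0$. So the Jacobi identity gives $\nu[[x,L_3],L_4]=0$, and the same holds for $x'$. By \eqref{eq:power},
\[
\pi(Dx)=Dz+\ad(x)^3a\in Dz+[x,L_3],
\]
and similarly for $x'$. It follows that
\[
\mu[Dx,Dx']=\nu[\pi(Dx),\pi(Dx')]=\nu[Dz,Dz'].
\]
On the other hand, Lemma~\ref{lem:L3} gives
\[
0=D^2[z,z']=[D^2z,z']+2[Dz,Dz']+[z,D^2z']=2[Dz,Dz'].
\]
Thus $\mu[Dx,Dx']=0$ for all $a$, $x$ and $x'$, contradicting Proposition~\ref{prop:nonabelian}. So $\gamma_8=1$.

By Lemma~\ref{lem:power}, the quotients $\gamma_2/\gamma_4$, $\gamma_4/\gamma_6$ and $\gamma_6/\gamma_8$ are elementary abelian. By $(a)$, each has order at most $3^d$, and we conclude that $|P|\leq3^{4d}$.
\end{proof}

\end{document}
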